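\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\Gm{\mathbb G_m}
\def\Fun{{\F_1}}
\def\Zb{\overline\Z}
\def\Qb{\overline\Q}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\Ob{\mathcal Ob}
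\def\m{\mathfrak m}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\uul}[1]{\underline{\underline{#1}}}
\newcommand{\dtext}[1]{\emph{\textbf{#1}}}

\title{Schemes over $\Z$ and their models over $\Fun$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'opez Pe\~na and Lorscheid constructed models over $\Fun$ for torified varieties that have an affine open cover compatible with the torification. For Soul\'e's geometry we remove this hypothesis: every torified variety has a model, and the torsion points of the tori provide a functorial one precisely when the fibres over $\Z$ are reduced. In particular, all Grassmannians and flag varieties are varieties over $\Fun$ with the expected number of points, which answers a question of Soul\'e. We also answer his general question: a scheme of finite type over $\Z$ has a model if and only if it is reduced and its points in the ring of all algebraic integers are Zariski dense. For the construction of L\'opez Pe\~na and Lorscheid in Connes and Consani's geometry, we show that the compatible cover is necessary.
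\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A variety over the field with one element, as defined by Soul\'e in \cite{Soule}, has finitely many points in each finite flat ring and determines a scheme over $\Z$ through a universal property. Soul\'e asked which schemes arise in this way (\cite[Question 1]{Soule}). He showed that smooth toric varieties do, and he left open the cases of Chevalley groups and of flag varieties, beginning with the Grassmannian $\Gr(2,4)$ (\cite[Question 3]{Soule}). Connes and Consani gave a variant of the definition in \cite{CC} and treated Chevalley groups over $\F_{1^2}$.

The most general existence theorem that we know in either theory is due to L\'opez Pe\~na and Lorscheid (\cite[Theorems 2.10 and 3.11]{LL}). It concerns torified varieties, that is, reduced schemes with a partition into split tori, and it requires a cover by affine opens that are unions of these tori. Flag varieties are torified, but for lack of such a cover the case of $\Gr(2,4)$ remained open (\cite[section 6.2]{LL}; see also \cite{Map}). All torified varieties do fit into the later theory of \cite{CC2} (cf.\ \cite{Lor}). In that theory, however, the scheme over $\Z$ is part of the data and need not be recovered from a universal property.

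In this paper we prove the theorem of L\'opez Pe\~na and Lorscheid for Soul\'e's geometry without any compatible cover. The torsion points of the tori of a torified variety $X$ define a model of $X$ if and only if all fibres $X\otimes\F_p$ are reduced (Theorem \ref{thm:torified}). This settles the case of all flag varieties (Corollary \ref{cor:flag}). The condition on the fibres is absent from \cite{LL}, but it is needed there as well (Example \ref{ex:cusp}).

We then drop the torification and answer Soul\'e's Question 1. A scheme of finite type over $\Z$ has a model if and only if it is reduced and has a Zariski dense set of points in the algebraic integers. For an affine scheme, this says that the coordinate ring is reduced and is free as an abelian group (Theorem \ref{thm:class}). Thus every torified variety has some model, and so does every reduced flat proper scheme. Neither separatedness nor quasi-projectivity is assumed in these theorems.

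The other half of the theorem of \cite{LL} admits no such extension. The Connes--Consani gadget of a torified variety is a model if and only if there is a compatible affine cover and the fibres are reduced (Theorem \ref{thm:CC}). A Grassmannian other than a projective space has no torification with such a cover (Proposition \ref{prop:rankone}). Nevertheless, $\Gr(2,4)$ is a variety over $\Fun$ in the original sense of \cite{CC}, with the correct graded number of points (Proposition \ref{prop:gr24}).

The main idea is to replace the open cover of $X$ by a single affine scheme $W$ that is fibred over $X$ in affine spaces. Integral points of $X$ need not lie in any given affine chart, but they lift to $W$, and the universal property descends from $W$ to $X$. If $X$ has an ample family of line bundles, then $W$ is provided by the construction of Jouanolou and Thomason (\cite{Jou}, \cite[4.4]{Wei}). We construct it for every noetherian scheme, using a theorem of Asanuma. A different generalization of Jouanolou's construction, for separated schemes and in terms of homotopy equivalences, was given by Gorinov and Kosolapov in \cite{GK}. The arithmetic input for Theorem \ref{thm:class} is Rumely's local-global principle.

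The paper is organized in five sections. Section \ref{sec:points} introduces dense systems of points and gives two sources of them. Section \ref{sec:fib} constructs the scheme $W$. Section \ref{sec:soule} recalls Soul\'e's definitions and proves the two main theorems. Section \ref{sec:CC} treats Connes and Consani's geometry. Section \ref{sec:end} discusses variants and what remains open.

\section{Torified varieties and systems of points}\label{sec:points}

\subsection{Dense systems}

Unless the context says otherwise, schemes are of finite type over $\Z$, and ``flat'' means flat over $\Z$. We write $X_p=X\otimes\F_p$ and $X_\C=X\otimes\C$. We say that $X$ has \dtext{reduced fibres} if $X_p$ is reduced for every prime $p$.

Let $\cR$ be the category of reduced commutative rings that are finite and flat over $\Z$. Its morphism sets are finite, and so is the group $\mu(R)$ of roots of unity of every $R\in\cR$.

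\begin{remark}
The word ``reduced'' does not appear in the definition of $\cR$ in \cite{Soule} and \cite{LL}, but it is implicit. Both papers rely on \cite[Proposition 2]{Soule}, whose proof uses that $R\otimes\C$ is a product of copies of $\C$ and that morphism sets in $\cR$ are finite. These statements fail for $\Z[\epsilon]/(\epsilon^2)$.
\end{remark}

\begin{definition}
A \dtext{system of points} on a scheme $X$ is a subfunctor $F$ of the functor $R\mapsto X(R)$ on $\cR$. It is \dtext{finite} if every $F(R)$ is finite. It is \dtext{dense} if the following two conditions hold.
\begin{itemize}
\item[(D1)] Every closed point of $X$ lies in the image of a point of $F$.
\item[(D2)] Let $p$ be a prime and $s$ a function on an open subscheme of $X_p$. If the pull-back of $s$ along $x_p:\Spec R/pR\to X_p$ vanishes for all $R$ and all $x\in F(R)$, then $s=0$.
\end{itemize}
For a morphism $\pi:Z\to X$, we denote by $\pi^{-1}F$ the system of all points $z$ of $Z$ such that $\pi\circ z$ belongs to $F$.
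\end{definition}

If $X$ has reduced fibres, then (D1) implies (D2). In the next two lemmas we use that $\bigcap_p pA=0$ for every finitely generated flat ring $A$. This holds because $A[1/N]$ is free over $\Z[1/N]$ for some $N\geq1$, by generic freeness.

\begin{lemma}\label{lem:rigid}
Let $F$ be a dense system on a flat scheme $X$. Two morphisms $X\to V$ that agree on all points of $F$ are equal.
\end{lemma}

\begin{proof}
Their equalizer is a locally closed subscheme of $X$. By (D1) it contains all closed points, so it is a closed subscheme. By (D2), a section of its ideal over an affine open $\Spec A$ lies in $\bigcap_p pA=0$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $A$ be a finitely generated flat ring. Consider a family of homomorphisms $x:A\to R_x$ with $R_x\in\cR$ such that $A/pA\to\prod_x R_x/pR_x$ is injective for every prime $p$. If $h\in A\otimes\C$ satisfies $x(h)\in R_x$ for all $x$, then $h\in A$.
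\end{lemma}

\begin{proof}
Since $\bigcap_p pA=0$, the map $A\to\prod R_x$ is injective. Write $h=h_0+\sum_{j\geq1}c_jh_j$ with $h_j\in A\otimes\Q$ and with $1,c_1,c_2,\dotsc$ linearly independent over $\Q$. For $j\geq1$ we have $x(h_j)=0$ for all $x$, and thus $h_j=0$. So $h=a/m$ with $a\in A$ and $m\geq1$ minimal. If a prime $p$ divides $m$, then $x(a)\in pR_x$ for all $x$. Hence $a\in pA$, which contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:thin}
Every dense system contains a finite dense system.
\end{lemma}

\begin{proof}
Up to isomorphism there are only countably many pairs $(R,x)$ with $x\in F(R)$. List them as $(R_n,x_n)$, $n\geq1$. The ring $R_n'=R_n[u]/(u^n-2)$ belongs to $\cR$ and is faithfully flat over $R_n$. So the images $x_n'\in F(R_n')$ of the $x_n$ generate a dense system $E\subset F$. Since $u^n-2$ is irreducible, a nonzero ring $R\in\cR$ receives a homomorphism from $R_n'$ only if its rank is at least $n$. Thus $E(R)$ is finite.
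\end{proof}

\subsection{Torsion points of torified varieties}

We recall the following notions from \cite{LL}.

\begin{definition}
A \dtext{torified variety} $(X,T)$ is a reduced scheme $X$ with a finite family $T$ of immersions $T_i\to X$ whose images partition $X$, where $T_i=\Spec\Z[A_i]$ and $A_i\simeq\Z^{d_i}$. The torification $T$ is \dtext{affine} if $X$ is covered by affine opens that are unions of tori $T_i$. A \dtext{torified morphism} is a morphism of schemes that maps each torus to a torus by a group homomorphism.
\end{definition}

A torified variety is flat, since it is reduced and each of its points is a specialization of a point of characteristic $0$. Its number of $\F_q$-points is $N(q)=\sum_i(q-1)^{d_i}$. The \dtext{torsion system} $F_T$ is the finite system
\[
F_T(R)\ =\ \bigcup_i\ \Hom(A_i,\mu(R))\ \subset\ \bigcup_i\ T_i(R)\ \subset\ X(R).
\]
For $R\neq0$ the union is disjoint and has $N(\#\mu(R)+1)$ elements. Torified morphisms respect torsion systems.

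\begin{lemma}\label{lem:torsion}
The system $F_T$ is dense if and only if $X$ has reduced fibres.
\end{lemma}

\begin{proof}
For a finite field $k$, the composition
\begin{equation}\label{eq:teich}
\coprod_i\Hom(A_i,k^\times)\longrightarrow X(\Z[k^\times])\longrightarrow X(k)
\end{equation}
is bijective. This gives (D1), and hence (D2) if the fibres are reduced. Conversely, for every point $x$ of $F_T$, the morphism $x_p$ factors through one of the reduced schemes $T_{i,p}$. So it kills all nilpotent functions.
\end{proof}

\subsection{Points in the algebraic integers}

Let $\Zb\subset\Qb$ and $\Zb_p\subset\Qb_p$ be the integral closures of $\Z$ and $\Z_p$. We use Rumely's theorem in the following form (\cite{Rum}; see also \cite[Th\'eor\`eme 1.3]{MB}).

\begin{theorem}[Rumely]\label{thm:rumely}
Let $Y\subset\A^n_{\Qb}$ be an irreducible closed subvariety. Assume that for every prime $\ell$ and every embedding $\Qb\to\Qb_\ell$, it has a point in $\Zb_\ell^{\,n}$. Then for every prime $p$ and every embedding $\Qb\to\Qb_p$, the points of $Y$ in $\Zb^{\,n}$ are $p$-adically dense in the points of $Y$ in $\Zb_p^{\,n}$.
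\end{theorem}

We call a reduced flat scheme $X$ \dtext{pure} if, for every prime $p$, every irreducible component of $X\otimes\Z_p$ meets the closed fibre. The notion is borrowed from Raynaud and Gruson (\cite[I.3.3]{RG}).

\begin{proposition}\label{prop:pure}
Let $X=\Spec A$ be reduced, flat and pure. Then the system of all points of $X$ is dense.
\end{proposition}

\begin{proof}
We begin with an observation. Let $C$ be a complete noetherian local ring with finite residue field of characteristic $p$, and let $h\in C$ be such that $ph$ is not nilpotent. Then there is a local homomorphism from $C$ to the integers of a finite extension of $\Q_p$ that does not kill $h$. Indeed, let $\mathfrak P$ be maximal among the primes not containing $ph$. The local domain $C/\mathfrak P$ has characteristic $0$ and becomes a field after inverting one element. So it has dimension $1$, and by completeness it is finite over $\Z_p$.

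Apply this with $h=1$ to the completed local ring of an irreducible component of $X\otimes\Z_\ell$ at a closed point of its closed fibre. It shows that every such component has a $\Zb_\ell$-point. The Galois group of $\Q_\ell$ permutes the components of $X\otimes\Qb_\ell$ above it transitively, so each of these contains a point of $X(\Zb_\ell)$. Hence Theorem \ref{thm:rumely} applies to all components of $X\otimes\Qb$. Therefore $X(\Zb)$ is dense in $X(\Zb_p)$, for any embedding $\Qb\to\Qb_p$.

Let $\mathcal J$ be the set of ideals $J\subset A$ with $A/J\in\cR$. It is closed under finite intersections. Let $\m\subset A$ be a maximal ideal, $p$ its residue characteristic and $\hat A$ the $\m$-adic completion. The ring $\hat A$ is flat over $\Z$, and it is reduced because $A$ is reduced and excellent. We claim that
\[
\bigcap_{J\in\mathcal J}J\hat A=0 .
\]
Let $0\neq h\in\hat A$. The observation gives $y_0:\hat A\to\Zb_p$ and $N\geq1$ with $y_0(h)\notin p^N\Zb_p$. Choose $y:A\to\Zb$ congruent to $y_0$ modulo $p^N$. Both maps take values in the integers of one finite extension of $\Q_p$ and send $\m$ to the maximal ideal. So $y$ extends continuously to $\hat A$, the congruence persists, and $y(h)\neq0$. The ideal $J=\ker(y:A\to\Zb)$ belongs to $\mathcal J$, and $h\notin J\hat A$. This proves the claim.

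The ring $\hat A$ is compact, the ideals $J\hat A$ are closed, and $\m^n\hat A$ is open. So for every $n$ there is $J\in\mathcal J$ with $J\hat A\subset\m^n\hat A$, that is, with $J\subset\m^n$. This gives (D1). It also gives (D2), because a nonzero function on an open subscheme of $X_p$ has nonzero image in some $A/(pA+\m^n)$.
\end{proof}

\section{Fibrations by affine spaces}\label{sec:fib}

\subsection{Affine total spaces}

In this subsection, schemes are only assumed to be noetherian.

\begin{definition}
An \dtext{$\A$-fibration} is a flat morphism $W\to X$ of finite type such that, for some $r\geq0$, the fibre over every $x\in X$ is isomorphic to $\A^r_{k(x)}$. It need not be an affine morphism.
\end{definition}

Such morphisms are smooth and surjective, and they are stable under base change and under fibre products over $X$. We will use three known results.
\begin{itemize}
\item[(QS)] Vector bundles on an affine space over a field are trivial (Quillen, Suslin).
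\item[(BCW)] A Zariski locally trivial bundle of affine spaces over an affine scheme is the total space of a vector bundle (\cite{BCW}).
\item[(As)] If $W\to S$ is an $\A$-fibration between affine schemes and $\Omega_{W/S}$ is stably free, then $W\times\A^m\simeq\A^n_S$ over $S$ for some $m$ and $n$ (\cite[Theorem 3.4]{Asa}).
\end{itemize}

By (QS), if $W\to X$ is an $\A$-fibration and $W'\to W$ is a torsor under a vector bundle of constant rank, then $W'\to X$ is an $\A$-fibration. If $W$ is affine, we can use this to \emph{make the differentials free}. Namely, choose $M$ such that $\Omega_{W/X}\oplus M$ is free of finite rank, and put $W'=\Spec\operatorname{Sym}M$. Then $W'$ is affine and $\Omega_{W'/X}$ is the pull-back of $\Omega_{W/X}\oplus M$.

The following construction is modelled on the quadric $\sum x_jz_j=t(1-t)$, which is fibred over affine space with a doubled origin (cf.\ \cite{ADF}).

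\begin{theorem}\label{thm:fib}
For every noetherian scheme $X$ there is an $\A$-fibration $W\to X$ with $W$ affine.
\end{theorem}

\begin{proof}
We use induction on the size of an affine open cover. Thus let $X=X_0\cup X_1$ be a union of two opens, with $X_1$ affine, and let $W_i\to X_i$ be $\A$-fibrations with $W_i$ affine and $\Omega_{W_i/X}$ free. The scheme $Y=X_0\cap X_1$ is separated. If it is empty, multiply the $W_i$ by affine spaces to make the relative dimensions equal and take the disjoint union. Assume from now on that $Y\neq\emptyset$.

For $i=0,1$, choose functions $f_{i1},\dotsc,f_{in}$ on $W_i$ whose common zero set is the complement of $W_i|_Y$. Put $s_i=\sum_jf_{ij}z_j$ on $W_i\times\A^n$. Define a function $t$ by $t=s_0$ on $W_0\times\A^n$ and by $t=1-s_1$ on $W_1\times\A^n$. Consider the affine opens
\[
P_0=\{t\neq1\}\subset W_0\times\A^n,\qquad P_1=\{t\neq0\}\subset W_1\times\A^n,\qquad Q_i=\{t\neq0,1\}\subset P_i .
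\]
The row $(f_{ij})_j$ is unimodular on $W_i|_Y$, so the morphism
\begin{equation}\label{eq:t}
W_i|_Y\times\A^n\longrightarrow Y\times\A^1
\end{equation}
with second component $t$ is smooth. For $y\in Y$, the kernel of this row on the affine space $(W_i)_y$ is free by (QS). Hence \eqref{eq:t} restricts to a trivial bundle of affine spaces over $\A^1_{k(y)}$. In particular \eqref{eq:t} is an $\A$-fibration.

Let $B=\{t\neq0,1\}\subset Y\times\A^1$. Since $s_i$ is invertible on $Q_i$, the scheme $Q_i$ lies over $Y$, and it is the preimage of $B$ under \eqref{eq:t}. Thus $Q_i\to B$ is an $\A$-fibration. Its module of differentials is stably free, because $\Omega_{Q_i/B}\oplus\cO\,dt\simeq\Omega_{Q_i/X}$ is free. The scheme $Q=Q_0\times_BQ_1$ is affine because $B$ is separated. Therefore (As) applies to both projections $Q\to Q_i$, and for large $m$ we obtain isomorphisms over $B$
\[
Q_0\times\A^{m_0}\ \simeq\ Q\times\A^m\ \simeq\ Q_1\times\A^{m_1}.
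\]
Let $W$ be the result of gluing $P_0\times\A^{m_0}$ and $P_1\times\A^{m_1}$ along this isomorphism. It is smooth of constant relative dimension over $X$, and $t$ is a global function on it. The opens $\{t\neq1\}$ and $\{t\neq0\}$ of $W$ are the two affine pieces. Since $t$ and $1-t$ generate the unit ideal, $W$ is affine.

It remains to determine the fibres. If $x\in X_i\setminus Y$, then $s_i$ vanishes over $x$ and $W_x=(W_i)_x\times\A^{n+m_i}$. If $y\in Y$, then $t:W_y\to\A^1_{k(y)}$ is a trivial bundle of affine spaces over $\{t\neq1\}$ and over $\{t\neq0\}$. By (BCW) it is a vector bundle over the affine line, so $W_y$ is an affine space.
\end{proof}

\begin{lemma}\label{lem:param}
Let $Z\to S$ be an $\A$-fibration with $S$ affine and $Z$ quasi-affine. Then there is a faithfully flat $S$-morphism $\A^n_S\to Z$ for some $n$.
\end{lemma}

\begin{proof}
Choose functions $f_1,\dotsc,f_r$ on $Z$ whose non-vanishing loci are affine and cover $Z$. Then $J=\{\sum f_jz_j=1\}\subset Z\times\A^r$ is a torsor under a vector bundle on $Z$. It is affine, because the $f_j$ generate the unit ideal of $\cO(J)$ and have affine non-vanishing loci in $J$. Now make the differentials of $J\to S$ free and apply (As).
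\end{proof}

\subsection{Lifting systems of points}

We return to schemes of finite type over $\Z$.

\begin{proposition}\label{prop:lift}
Let $\pi:Z\to X$ be an $\A$-fibration with $Z$ quasi-affine, and let $F$ be a dense system on $X$. Then every point of $F$ lifts to $Z$, and $\pi^{-1}F$ is dense.
\end{proposition}

\begin{proof}
Let $x\in F(R)$. The scheme $Z_x=Z\times_X\Spec R$ is locally closed in $Z\times\Spec R$, hence quasi-affine. Lemma \ref{lem:param} gives a faithfully flat $R$-morphism $\A^n_R\to Z_x$. In particular $x$ lifts.

If $P$ is a monic integer polynomial without repeated complex roots, then
\[
R_P=R[z_1,\dotsc,z_n]/(P(z_1),\dotsc,P(z_n))
\]
belongs to $\cR$, and $\Spec R_P\to\A^n_R\to Z$ is a point of $\pi^{-1}F$. Every monic polynomial over $\F_p$ lifts to such a $P$. So every finite closed subscheme of $\A^n_{R/pR}$ is contained in some $\Spec R_P$. Together with (D1) for $F$, this proves (D1) for $\pi^{-1}F$.

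Let $s$ be a function on an open $O\subset Z_p$ that vanishes on $\pi^{-1}F$ as in (D2). By the preceding paragraph and faithful flatness, $s$ vanishes on $O\times_X\Spec R/pR$ for every $x\in F(R)$. Let $\Spec A\subset X_p$ be an affine open, and choose a faithfully flat $A$-morphism $\A^m_A\to Z\times_X\Spec A$. It suffices to show that the pull-back of $s$ vanishes on each principal open $D(f)\subset\A^m_A$ that lies over $O$. Write this pull-back as $a/f^e$ with a polynomial $a$.

Let $c\in A$ be a coefficient of $f$. For a point $x$ of $F$, write $x_p^{-1}(D(c))=\Spec C$. In $C[z_1,\dotsc,z_m]$, the polynomial $f$ has an invertible coefficient and is thus not a zero divisor, while $a$ is killed by a power of $f$. So all coefficients of $a$ vanish in $C$. By (D2) for $F$, they vanish on $D(c)$. The opens $D(cf)$ cover $D(f)$ as $c$ varies, so $a/f^e=0$.
\end{proof}

\section{Soul\'e's geometry}\label{sec:soule}

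\subsection{S--objects and S--varieties}

We follow the formulation of Soul\'e's definitions in \cite[section 3.1]{LL}.

\begin{definition}
An \dtext{S--gadget} $Y$ consists of a functor $\ul Y$ from $\cR$ to sets, a complex algebra $\cA_Y$ and natural evaluation maps $\ul Y(R)\to\Hom(\cA_Y,R\otimes\C)$. It is \dtext{finite} if all $\ul Y(R)$ are finite. A morphism $\varphi:Y\to Y'$ is a natural transformation $\ul\varphi:\ul Y\to\ul Y'$ together with an algebra homomorphism $\varphi^*:\cA_{Y'}\to\cA_Y$, compatible with evaluation. It is an \dtext{immersion} if both components are injective. A scheme $V$ defines the S--gadget $\cT(V)$ with functor $R\mapsto V(R)$ and algebra $\cO(V_\C)$.

An \dtext{affine S--variety} is a finite S--gadget $Y$ that has an immersion $i:Y\to\cT(Y_\Z)$, with $Y_\Z$ an affine scheme, such that every morphism $Y\to\cT(V)$ with $V$ affine equals $\cT(\psi)\circ i$ for a unique $\psi:Y_\Z\to V$.
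\end{definition}

A morphism $g$ of affine S--varieties induces a morphism $g_\Z$ of schemes.

\begin{definition}
An \dtext{S--object} $Y$ consists of a contravariant functor $\uul Y$ from affine S--varieties to sets, a complex algebra $\cA_Y$ and natural maps $\uul Y(U)\to\Hom(\cA_Y,\cA_U)$. We call $\uul Y(\cT(\Spec R))$ its set of \dtext{$R$-points}, and $Y$ is \dtext{finite} if these sets are finite for all $R\in\cR$. Morphisms and immersions are defined as for gadgets. A scheme $V$ defines the S--object $\Ob(V)$ with functor $U\mapsto\Hom(U_\Z,V)$ and algebra $\cO(V_\C)$.

An \dtext{S--variety} is a finite S--object $Y$ that has an immersion $i:Y\to\Ob(X)$, for some scheme $X$, such that every morphism $Y\to\Ob(V)$, for any scheme $V$, equals $\Ob(\psi)\circ i$ for a unique $\psi:X\to V$. Then $X$ is the \dtext{base extension} of $Y$, and $Y$, together with $i$, is an \dtext{S--model} of $X$.
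\end{definition}

For a system $E$ on a scheme $B$, let $\cT(B,E)$ be the subgadget of $\cT(B)$ with functor $E$ and algebra $\cO(B_\C)$.

\begin{lemma}\label{lem:affine}
If $B$ is flat and affine and $E$ is finite and dense, then $\cT(B,E)$ is an affine S--variety with base extension $B$.
\end{lemma}

\begin{proof}
Let $\varphi:\cT(B,E)\to\cT(\Spec C)$ be a morphism and $c\in C$. The value of $\varphi^*(c)$ at $x\in E(R)$ is $\ul\varphi(x)(c)\in R$. By Lemma \ref{lem:integral}, $\varphi^*$ maps $C$ to $\cO(B)$. The resulting morphism $B\to\Spec C$ induces $\varphi$ because $R\subset R\otimes\C$. It is unique because $\cO(B)\subset\cO(B_\C)$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $U$ be an affine S--variety. A function on $U_\Z$ that vanishes at all points of $U_\Z$ with values in rings of $\cR$ is zero. In particular $U_\Z$ is flat.
\end{lemma}

\begin{proof}
Let $h$ be such a function. For every $c\in\C$, the zero maps $\ul U(R)\to R$ and the homomorphism $\C[t]\to\cA_U$, $t\mapsto c\,i^*(h)$, form a morphism $U\to\cT(\A^1)$. By the universal property there are only countably many such morphisms, so $i^*(h)=0$. Then $h$ and $0$ induce the same morphism $U\to\cT(\A^1)$, and uniqueness gives $h=0$.
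\end{proof}

\subsection{The S--variety of a dense system}

\begin{definition}
Let $F$ be a finite system on a scheme $X$. A \dtext{chart} of $(X,F)$ is a triple $(B,E,f)$, where $B$ is a flat affine scheme, $f:B\to X$ is any morphism, and $E\subset f^{-1}F$ is a finite dense system on $B$. We define the subobject $\Ob(X,F)$ of $\Ob(X)$ as follows. Its algebra is $\cO(X_\C)$. Its value at an affine S--variety $U$ is the set of all morphisms $f\circ g_\Z:U_\Z\to X$, where $(B,E,f)$ is a chart and $g:U\to\cT(B,E)$ is a morphism.
\end{definition}

The set of $R$-points of $\Ob(X,F)$ is exactly $F(R)$. Indeed, a morphism $g:\cT(\Spec R)\to\cT(B,E)$ satisfies $g_\Z=\ul g(\id_R)\in E(R)$, so $f\circ g_\Z\in F(R)$. Conversely, every $x\in F(R)$ is a chart when $\Spec R$ carries the system of all its points. In particular $\Ob(X,F)$ is finite.

The construction is functorial: composition with a morphism $X\to X'$ that maps $F$ into $F'$ takes charts to charts, and so defines a morphism $\Ob(X,F)\to\Ob(X',F')$.

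\begin{theorem}\label{thm:criterion}
If $X$ is flat and $F$ is finite and dense, then the inclusion $\Ob(X,F)\to\Ob(X)$ is an S--model of $X$.
\end{theorem}

\begin{proof}
Let $\varphi:\Ob(X,F)\to\Ob(V)$ be a morphism. It assigns to every chart $(B,E,f)$ a morphism $\varphi_{(B,E,f)}:B\to V$. In particular it assigns to every $x\in F(R)$ a point $\varphi_x\in V(R)$. A point $b\in E(R)$ defines a morphism $\cT(\Spec R)\to\cT(B,E)$ with base extension $b$, so naturality gives
\begin{equation}\label{eq:nat}
\varphi_{(B,E,f)}\circ b=\varphi_{f\circ b}\qquad\text{for all }b\in E(R).
\end{equation}

By Theorem \ref{thm:fib} there is an $\A$-fibration $\pi:W\to X$ with $W$ affine. By Proposition \ref{prop:lift} and Lemma \ref{lem:thin} there is a finite dense system $E_0\subset\pi^{-1}F$. So $(W,E_0,\pi)$ is a chart, and we put $\Phi=\varphi_{(W,E_0,\pi)}$. We claim that
\begin{equation}\label{eq:all}
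\Phi\circ w=\varphi_{\pi\circ w}\qquad\text{for every point }w\text{ of }\pi^{-1}F.
\end{equation}
The system $E_1$ generated by $E_0$ and $w$ is finite and dense. The inclusion $\cT(W,E_0)\to\cT(W,E_1)$ has base extension $\id_W$. Hence $\varphi_{(W,E_1,\pi)}=\Phi$ by naturality, and \eqref{eq:all} follows from \eqref{eq:nat}.

The scheme $W\times_XW$ is flat and quasi-affine, and it is an $\A$-fibration over $X$. So the preimage of $F$ on it is dense by Proposition \ref{prop:lift}. By \eqref{eq:all}, the compositions of $\Phi$ with the two projections agree on this preimage. By Lemma \ref{lem:rigid} they are equal. Faithfully flat descent now gives a morphism $\psi:X\to V$ with $\Phi=\psi\circ\pi$.

We check that $\psi$ induces $\varphi$. Every point $x$ of $F$ lifts to $W$, so $\psi\circ x=\varphi_x$ by \eqref{eq:all}. For any chart $(B,E,f)$, equation \eqref{eq:nat} then shows that $\varphi_{(B,E,f)}$ and $\psi\circ f$ agree on $E$. They are equal by Lemma \ref{lem:rigid}. By naturality, $\varphi$ maps every element $f\circ g_\Z$ to $\psi\circ f\circ g_\Z$. As for the algebras, compatibility with the evaluation at the chart $(W,E_0,\pi)$ says that $\pi^*\circ\varphi^*=\Phi^*=\pi^*\circ\psi^*$. Since $\pi^*:\cO(X_\C)\to\cO(W_\C)$ is injective, $\varphi^*=\psi^*$.

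Finally, any $\psi$ that induces $\varphi$ satisfies $\psi\circ x=\varphi_x$ for all points $x$ of $F$. So it is unique by Lemma \ref{lem:rigid}.
\end{proof}

\subsection{Torified varieties as S--varieties}

Putting $\cS^+(X,T)=\Ob(X,F_T)$ defines a functor from all torified varieties to finite S--objects. For $R\neq0$, its set of $R$-points is $\coprod_i\Hom(A_i,\mu(R))$.

\begin{theorem}\label{thm:torified}
Let $(X,T)$ be a torified variety. The inclusion $\cS^+(X,T)\to\Ob(X)$ is an S--model of $X$ if and only if $X$ has reduced fibres. On the category of torified varieties with reduced fibres, $\cS^+$ followed by base extension is isomorphic to the functor $(X,T)\mapsto X$.
\end{theorem}

\begin{proof}
If the fibres are reduced, apply Lemma \ref{lem:torsion} and Theorem \ref{thm:criterion}. For a torified morphism $h$, the morphism $\cS^+(h)$ is the restriction of $\Ob(h)$, so its base extension is $h$.

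Conversely, assume that the inclusion is an S--model, and fix a prime $p$. Let $\mathcal N\subset\cO_X$ be the ideal of $(X_p)_{\mathrm{red}}$. Let $\rho:X'\to X$ be the relative spectrum of the subalgebra of $\cO_X[1/p]$ generated by $p^{-1}\mathcal N$. It is of finite type, and $X'_\C=X_\C$. A morphism $B\to X$ with $B$ flat over $\Z$ has at most one lift to $X'$, and it has one exactly when $\mathcal N\cO_B\subset p\cO_B$.

Let $(B,E,f)$ be a chart. Modulo $p$, the local sections of $\mathcal N$ vanish on all points of $F_T$, because the tori have reduced fibres. By (D2) for $E$, we get $\mathcal N\cO_B\subset p\cO_B$. Thus every element $U_\Z\to X$ of $\cS^+(X,T)$ lifts to $X'$, and it does so uniquely by Lemma \ref{lem:detect}. These lifts define a morphism $\cS^+(X,T)\to\Ob(X')$ whose composition with $\Ob(\rho)$ is the inclusion. By the universal property, $\rho$ has a section. Hence $\mathcal N=p\cO_X$, and $X_p$ is reduced.
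\end{proof}

\begin{remark}
Let $T$ be affine and let $X$ have reduced fibres. Then the object $\cS(X,T)$ of \cite[section 3.3]{LL} is the subobject of $\cS^+(X,T)$ generated by the affine opens that are unions of tori, with their torsion systems. The two objects have the same $R$-points, and they coincide if $X$ is affine.
\end{remark}

\begin{corollary}\label{cor:flag}
Let $X$ be a smooth scheme over $\Z$ that is partitioned into locally closed affine spaces $\A^{d_1},\dotsc,\A^{d_r}$. Then $X$ has an S--model whose set of $R$-points is
\[
\coprod_{j=1}^r\ \bigl(\mu(R)\cup\{0\}\bigr)^{d_j}\qquad(R\neq0).
\]
This applies to every flag variety $G/P$ of a split reductive group, with its Bruhat decomposition, and in particular to every Grassmannian.
\end{corollary}

\begin{proof}
Partition each affine space into its coordinate tori and apply Theorem \ref{thm:torified}.
\end{proof}

The ring $\Z[t]/(t^n-1)$ has $2n$ roots of unity. So these models have $N(2n+1)$ points over $\F_{1^n}$, as in \cite[section 6]{Soule}.

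\subsection{The schemes that have an S--model}

\begin{theorem}\label{thm:class}
For a scheme $X$ of finite type over $\Z$, the following are equivalent.
\begin{enumerate}
\item $X$ is the base extension of an S--variety.
\item $X$ is reduced, and the union of the images of its $\Zb$-points is Zariski dense.
\item $X$ is reduced, flat and pure.
\end{enumerate}
If $X=\Spec A$, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] $A$ is reduced, and it is free as a $\Z$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $i:Y\to\Ob(X)$ be an S--model. Let $X'\subset X$ be the closure of the images of all $\Zb$-points, with its reduced structure. Every point of $X$ with values in a ring of $\cR$ factors through $X'$. By Lemma \ref{lem:detect}, so does every morphism $U_\Z\to X$ with $U$ an affine S--variety.

Let $V$ be the relative spectrum of the coherent $\cO_X$-algebra $\cO_X\times_{\cO_{X'}}\cO_X$. The projections give two sections $s_1,s_2:X\to V$ with equalizer $X'$. So the morphisms $\Ob(s_1)\circ i$ and $\Ob(s_2)\circ i$ have the same natural transformation. Let $g\in\cO(V_\C)$ and put $h=s_1^*g-s_2^*g$, which vanishes on $X'_\C$. For every $c\in\C$, the zero transformation and $t\mapsto c\,i^*(h)$ form a morphism $Y\to\Ob(\A^1)$. Since $\Hom(X,\A^1)$ is countable, $i^*(h)=0$. Hence $\Ob(s_1)\circ i=\Ob(s_2)\circ i$. Uniqueness in the universal property gives $s_1=s_2$, that is, $X'=X$.

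(2)$\Rightarrow$(3). The generic points of the images of the $\Zb$-points form a dense subset $\Sigma$ of $X$ that lies in $X\otimes\Q$. As $X$ is reduced, it is flat. The projection $X\otimes\Q_p\to X\otimes\Q$ is open, so the preimage of $\Sigma$ is dense in $X\otimes\Q_p$, and thus in $X\otimes\Z_p$. Hence it meets every irreducible component of $X\otimes\Z_p$. Each of its points lies in the image of $\Spec(R\otimes\Z_p)$ for some $R\in\cR$ and some point in $X(R)$, and therefore specializes to the closed fibre.

(3)$\Rightarrow$(1). Let $\pi:W\to X$ be an $\A$-fibration with $W$ affine. Then $W$ is reduced and flat. The morphism $W\otimes\Z_p\to X\otimes\Z_p$ is open and surjective with irreducible fibres. So the irreducible components of its source are the preimages of those of its target, and $W$ is pure. By Proposition \ref{prop:pure} the system of all points of $W$ is dense. Since $\pi$ is faithfully flat, the system of all points of $X$ is dense too. Now apply Lemma \ref{lem:thin} and Theorem \ref{thm:criterion}.

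(2)$\Rightarrow$(4). The countable group $A$ embeds in a countable product of rings in $\cR$, hence in $\Z^{\mathbb N}$. Countable subgroups of $\Z^{\mathbb N}$ are free (\cite{Spe}).

(4)$\Rightarrow$(3). Let $\mathfrak q$ be a minimal prime of $A\otimes\Z_p$. It is the annihilator of some $a\neq0$. If $V(\mathfrak q)$ misses the closed fibre, then $\mathfrak q$ contains an element $1-pb$, and $a=p^nb^na$ for all $n$. This is impossible in a free $\Z_p$-module.
\end{proof}

The relation between purity and freeness goes back to \cite{RG}, and the equivalence of (2) and (3) is in essence Rumely's theorem. What is new is the equivalence with (1).

\begin{corollary}\label{cor:class}
The following schemes have an S--model:
\begin{enumerate}
\item every torified variety;
\item every reduced scheme that is flat and proper over $\Z$;
\item every integral scheme that surjects onto $\Spec\Z$ and has a geometrically irreducible generic fibre.
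\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, every closed point lies on a $\Zb$-point by \eqref{eq:teich}. In the second case, the components of $X\otimes\Z_p$ are proper over $\Z_p$, so they meet the closed fibre. In the third case, $X\otimes\Z_p$ is irreducible and its closed fibre is not empty.
\end{proof}

By contrast, $\Spec\Z[i,1/(2+i)]$ is integral and faithfully flat over $\Z$, but it is not pure at $5$. So it has no S--model.

\section{Connes and Consani's geometry}\label{sec:CC}

\subsection{CC--gadgets and their models}

We follow \cite{CC} and \cite[section 2.1]{LL}.

\begin{definition}
A \dtext{CC--gadget} $Y$ consists of a functor $\ul Y$ from finite abelian groups to sets, a complex variety $Y_\C$ and natural evaluation maps $\ul Y(D)\to Y_\C(\C[D])$. A morphism is a compatible pair of a natural transformation and a morphism of complex varieties. It is an immersion if the former is injective and the latter is an immersion. A reduced scheme $V$ defines the gadget $\cG(V)$ with functor $D\mapsto V(\Z[D])$ and variety $V_\C$.

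An \dtext{affine variety over $\Fun$} is a gadget $Y$ with values in finite graded sets that has an immersion $Y\to\cG(Y_\Z)$, with $Y_\Z$ reduced and affine, which is universal for morphisms to $\cG(V)$ with $V$ reduced and affine. It is an \dtext{affine CC--variety} if in addition $\#\ul Y(D)=\#Y_\Z(\F_q)$ whenever $\#D=q-1$.
\end{definition}

The last condition was added in \cite{LL}. In both papers, a general variety is a gadget with an open cover by affine ones. The next definition specifies how such a cover is tied to a given scheme.

\begin{definition}
Let $X$ be reduced and flat, and let $Y$ be a finite graded subgadget of $\cG(X)$ with $Y_\C=X_\C$. For an open $U\subset X$, let $Y|_U$ be the gadget over $U_\C$ formed by the points whose evaluation factors through $U_\C$. An affine open $U$ is \dtext{admissible} if these points lie in $U(\Z[D])$ and $Y|_U\to\cG(U)$ has the above universal property.

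We call $Y$ a \dtext{weak CC--model} of $X$ if $X$ has a cover by admissible opens $U$ such that the $Y|_U$ contain all points of $Y$. We call it a \dtext{CC--model} if the cover can be chosen so that the $Y|_U$ are affine CC--varieties.
\end{definition}

Thus a weak CC--model is a variety over $\Fun$ in the sense of \cite[section 3.4]{CC} (cf.\ \cite[Remark 2.11]{LL}), and a CC--model is a CC--variety in the sense of \cite{LL}.

\begin{lemma}\label{lem:CC}\
\begin{enumerate}
\item Let $Y$ be an affine variety over $\Fun$ and $a\in\cO(Y_\Z)$. If the value of $a$ at every point of $\ul Y(D)$ lies in $p\Z[D]$, for all $D$, then $a=pb$ for a unique $b\in\cO(Y_\Z)$.
\item In the preceding definition, let $U$ be an affine open such that the points of $Y|_U$ lie in $U(\Z[D])$. Then $U$ is admissible if and only if, for every $p$, these points define an injective map $\cO(U)/p\to\prod\F_p[D]$.
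\end{enumerate}
\end{lemma}

\begin{proof}
The universal property identifies $\cO(Y_\Z)$ with the torsion-free ring of morphisms $Y\to\cG(\A^1)$, and $a/p$ is such a morphism. This proves (1) and the necessity in (2). Sufficiency follows from Lemma \ref{lem:integral}, exactly as in Lemma \ref{lem:affine}.
\end{proof}

\subsection{Torified varieties as CC--varieties}

For a torified variety, $\cL(X,T)$ is the subgadget of $\cG(X)$ with functor $D\mapsto\coprod_i\Hom(A_i,D)$, graded by the dimensions $d_i$ (\cite[section 2.2]{LL}). The ``if'' part of the next theorem is \cite[Theorem 2.10]{LL}, with the condition on the fibres added.

\begin{theorem}\label{thm:CC}
The gadget $\cL(X,T)$ is a CC--model of $X$ if and only if $T$ is affine and $X$ has reduced fibres.
\end{theorem}

\begin{proof}
Let $U$ be an affine open that is a union of tori. The points of $\cL(X,T)|_U$ are those of the tori in $U$, so their number is the right one. By Lemma \ref{lem:CC} and the proof of Lemma \ref{lem:torsion}, $U$ is admissible if and only if it has reduced fibres. It remains to show that every admissible open $U$ with the right number of points is a union of tori.

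Write $\ul U$ for the functor of $\cL(X,T)|_U$, and let $k$ be a finite field. The bijection \eqref{eq:teich} maps $\ul U(k^\times)$ into $U(k)$. It maps it onto $U(k)$, since both sets have the same cardinality. The set $\ul U(k^\times)$ is stable under the endomorphisms of $k^\times$. Hence $(U\cap T_i)(\overline\F_p)$ is stable under all power maps $y\mapsto y^m$ of $T_i$.

Suppose that $U$ meets $T_i$. Then $\ul U(k^\times)$ meets $\Hom(A_i,k^\times)$ for some $k$. Applying $k^\times\to\{1\}$ shows that $U$ contains the unit section of $T_i$, so $U\cap T_{i,p}\neq\emptyset$ for all $p$. Let $y\in T_i(\overline\F_p)$. For $m$ prime to $p$, the $m$-th roots of $y$ form a product of $d_i$ sets with $m$ elements each. The union of these products over all such $m$ is Zariski dense, so some root of $y$ lies in $U$. Therefore $y$ lies in $U$. Thus $U$ contains all closed points of $T_i$, and so it contains $T_i$.
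\end{proof}

Neither condition can be avoided in general by choosing another gadget. Recall that \cite{LL} defines the base extension of a CC--variety as the direct limit of the base extensions of its open pieces.

\begin{example}\label{ex:cusp}
Consider the finitely generated ring
\[
A\ =\ \Z\oplus2\Z t\oplus2\Z t^2\oplus4\Z t^3\oplus4\Z t^4\oplus t^5\Z[t]\ \subset\ \Z[t].
\]
The scheme $X=\Spec A$ is the union of $D(t^5)=\Gm$ and one section, so it is an affine torified variety. As $A\otimes\C=\C[t]$, the gadget $\cL(X,T)$ and the object $\cS(X,T)$ of \cite{LL} are those of the affine line. Their base extension is $\A^1$, whereas $X$ is not normal. So Theorems 2.10 and 3.11 of \cite{LL} need the hypothesis of reduced fibres.

By Corollary \ref{cor:class}, $X$ has another S--model. But it is not the base extension of any CC--variety. To see this we use a standard argument on Frobenius lifts (cf.\ \cite[section 2]{BS}). Let $A\to\Z[D]$ be a homomorphism, and let $x,y$ be the images of $2t,2t^2$, so that $x^2=2y$. The endomorphism $\sigma$ of $\Z[D]$ given by $g\mapsto g^2$ is congruent to squaring modulo $2$. Thus $2$ divides $\sigma(x)$, and $4$ divides $\sigma(x)^2=2\sigma(y)$. Hence $y^2\equiv\sigma(y)\equiv0$ modulo $2$.

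By Lemma \ref{lem:CC}(1), the element $4t^4=(2t^2)^2$ becomes uniquely divisible by $2$ under every morphism $Y_\Z\to X$ with $Y$ an affine variety over $\Fun$. If $X$ were a direct limit of such schemes, then $2t^4$ would lie in $A$, which it does not.
\end{example}

\begin{example}
Let $X$ be $\Gm$ with a doubled unit section. This is a smooth, non-separated torified variety. It has two $\F_2$-points, and no affine open contains both. Let $U\subset X$ be a nonempty affine open that is the base extension of an affine variety over $\Fun$. Then $U$ has a point in some $\Z[D]$, since otherwise Lemma \ref{lem:CC}(1) would make every prime invertible on $U$. So $U$ has a $\Z$-point, and hence exactly one $\F_2$-point.

A cover of $X$ by such opens therefore splits into two nonempty classes with no inclusions between them, and its direct limit is disconnected. So $X$ cannot be glued from affine varieties over $\Fun$, although Theorem \ref{thm:torified} applies to it.
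\end{example}

\subsection{Grassmannians}

It is observed in \cite[section 1.3.4]{LL} that the Schubert torification of $\Gr(2,4)$ is not compatible with the Pl\"ucker charts. No other choice of torification or charts helps, so Corollary \ref{cor:flag} cannot be deduced from the theorem of \cite{LL}.

\begin{proposition}\label{prop:rankone}
Let $X$ have an affine torification. Assume that $X_\C$ is smooth, connected and projective of dimension $d\geq1$, with $\Pic X_\C\simeq\Z$. Then $X_\C\simeq\mathbb P^d$. In particular, $\Gr(k,n)$ has no affine torification for $2\leq k\leq n-2$.
\end{proposition}

\begin{proof}
We work over $\C$. Let $T_0$ be the open torus. The complement of a nonempty affine open of $X$ is nonempty and of pure codimension one. Let $D_0,\dotsc,D_m$ be the components of $X\setminus T_0$. The exact sequence
\[
0\longrightarrow\cO(T_0)^\times/\C^\times\longrightarrow\bigoplus_j\Z D_j\longrightarrow\Pic X\longrightarrow0
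\]
shows that $m=d$. Every nonempty member of a compatible affine cover contains $T_0$, so its complement contains some $D_j$. Hence $\bigcap_jD_j=\emptyset$.

Let $L$ be the ample generator of $\Pic X$, let $S=\bigoplus_{n\geq0}H^0(X,L^n)$, and let $f_j\in S$ be an equation of $D_j$. The $f_j$ have no common zero. So $S$ is finite over $P=\C[f_0,\dotsc,f_d]$, and $P$ is a polynomial ring because $\dim S=d+1$. By the exact sequence, the characters of $T_0$ are Laurent monomials in the $f_j$ up to scalars, and some Laurent monomial has degree $1$. Thus $S$ and $P$ have the same fraction field, and $S=P$.

For each $j$ there is a point of $X=\Proj P$ at which all $f_i$ with $i\neq j$ vanish. Since $L^n$ is globally generated for all large $n$, the degree of $f_j$ is $1$. So $X\simeq\mathbb P^d$. For the Grassmannians in question this is impossible, as $\dim H^0(X,L)=\binom nk>k(n-k)+1$.
\end{proof}

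One can still keep the graded functor of the Schubert torification of $\Gr(2,4)$ and change its evaluation.

\begin{proposition}\label{prop:gr24}
The Grassmannian $X=\Gr(2,4)$ has a weak CC--model with graded functor
\[
D\ \longmapsto\ 6D^0\amalg12D^1\amalg11D^2\amalg5D^3\amalg D^4 .
\]
In particular, this model has $\#X(\F_q)$ points whenever $\#D=q-1$.
\end{proposition}

\begin{proof}
Regard the six Pl\"ucker coordinates $p_I$ as the vertices of an octahedron, with complementary indices at opposite vertices. The chart $U_I=\{p_I\neq0\}$ is an affine space whose coordinates are the $p_J/p_I$ for the four neighbours $J$ of $I$. For a face $\tau$ of dimension $e\in\{0,1,2\}$, the choice of a vertex of $\tau$ gives an identification
\[
U_\tau\ :=\ \bigcap_{I\in\tau}U_I\ =\ \Gm^e\times\A^{4-e}.
\]
Call the $2^e$ integral points $(\pm1,\dotsc,\pm1,0,\dotsc,0)$ of $U_\tau$ the base points of $\tau$. The face $\tau$ contains no two opposite vertices. So, by the Pl\"ucker relation, the nonzero Pl\"ucker coordinates of a base point of $\tau$ are exactly those in $\tau$.

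Map the six summands $D^0$ to the base points of the six vertices. Choose $a_1,a_2,a_3\in\hat\Z$ such that $1,a_1,a_2,a_3$ are linearly independent over $\Z$. Match the twelve summands $D^1$ with the twelve edges $\tau$, and map them by
\[
g\ \longmapsto\ (g,\ g^{a_1}-1,\ g^{a_2}-1,\ g^{a_3}-1)\ \in\ U_\tau(\Z[D]).
\]
The eight triangles have $32$ base points. Assign distinct ones $(\epsilon,\epsilon',0,0)\in U_\tau(\Z)$ to the remaining $17$ summands $D^k$, and map these by
\[
(g_1,\dotsc,g_k)\ \longmapsto\ \Bigl(\epsilon,\ \epsilon',\ \sum_j2^j(g_j-1),\ 0\Bigr)\ \in\ U_\tau(\Z[D]).
\]
All these maps are natural in $D$. They are injective on each summand, the last ones by the uniqueness of binary expansions. The augmentation $\Z[D]\to\Z$ sends different summands to different base points. So we obtain a subgadget $Y$ of $\cG(X)$ with the stated functor.

For a face $\tau'$, the gadget $Y|_{U_{\tau'}}$ consists of the summands attached to the faces $\tau\supset\tau'$, because the other summands leave $U_{\tau'}$ at the trivial character. Its points thus lie in $U_{\tau'}(\Z[D])$, and the six gadgets $Y|_{U_I}$ cover $Y$. For an edge $\tau$, the points given by the generators of the groups $\Z/n\Z$ induce the composition
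\[
\cO(U_\tau)/p\ \hookrightarrow\ \F_p[\Z^4]\ \longrightarrow\ \prod_n\F_p[\Z/n\Z].
\]
The second map is injective because $(1,a_1,a_2,a_3)$ embeds $\Z^4$ in $\hat\Z$. For $I\in\tau$, the ring $\cO(U_I)/p$ is a subring of $\cO(U_\tau)/p$. By Lemma \ref{lem:CC}(2), the six charts $U_I$ and the twelve overlaps $U_\tau$ are admissible.
\end{proof}

By the Pl\"ucker relation, the intersection of two opposite charts is covered by the other four. So $\Gr(2,4)$ is the direct limit of these eighteen admissible opens.

\section{Concluding remarks}\label{sec:end}

\subsection{On Soul\'e's definition}

As in \cite{LL}, the complex algebra of all our models is the algebra of regular functions. Soul\'e mentions in \cite[3.8.1]{Soule} the option of requiring a Banach algebra, and we have not treated that variant.

Theorem \ref{thm:class} shows that the definition alone does not single out schemes of a combinatorial nature. For instance, every projective Weierstrass model of an elliptic curve over $\Q$ has an S--model. The reason is Lemma \ref{lem:thin}, by which finiteness of the sets of points is no restriction on the scheme. These general models depend on choices, and we make no claim about their number of points. The models of Theorem \ref{thm:torified}, by contrast, are determined by the torification and have the expected points.

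\subsection{On Connes and Consani's definition}

We have not classified the base extensions of CC--varieties. The charts in Proposition \ref{prop:gr24} do not satisfy the additional counting condition of \cite{LL}. By Theorem \ref{thm:CC} and Proposition \ref{prop:rankone}, no gadget $\cL(\Gr(2,4),T)$ is a CC--model. Whether some other gadget is a CC--model of $\Gr(2,4)$ in this strict sense remains open.

\end{document}
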